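\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\def\T{{\mathrm{\scriptscriptstyle T}}}

\title{\bf Beyond sparse causation:\\ The exact identified set under factor confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $p$ exposures share $q$ unmeasured confounders, their effects on an outcome are known to be identifiable if fewer than $p-q$ of them are nonzero and a plurality rule holds. This bound has been regarded as necessary. In this paper, we show that it is necessary only in special models. We determine exactly which effects are compatible with the observed distribution, allowing an arbitrary confounder distribution, an arbitrary measurable confounding function, and exposure errors that are Gaussian, independent, or a sum of the two. Ambiguity can arise only along directions in which the confounder is conditionally Gaussian and acts linearly on the outcome. If these directions span a space of dimension $r$, the bound $p-q$ improves to $p-r$, which is sharp for Gaussian exposures. If there are none, no sparsity is needed. For uncorrelated errors this remains true for every $q<p$, even when $q$ is unknown. When the exposure errors have a nondegenerate Gaussian component, the same characterization holds for a completely unspecified dose--response function. We also give root-$n$ consistent estimators of dense effects in two submodels.
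\end{abstract}

\section{Introduction}

Unmeasured confounding is usually addressed with auxiliary variables, such as instruments or negative controls. When several exposures share the same confounders, the exposures themselves may serve this purpose. Tang, Kong and Wang (2023) study this possibility in the model
\begin{align}
X&=\Lambda U+\epsilon_x, \label{eq:X}\\
Y&=X^\T\beta+g(U)+\epsilon_y, \label{eq:Y}
\end{align}
where $X\in\R^p$ is a vector of exposures, $Y$ is an outcome, $U\in\R^q$ is unmeasured, and $g$ is an unknown function. If $\Lambda^\T b=0$, then $b^\T X$ does not involve $U$. They call such a variable a \emph{synthetic instrument}. Two-stage least squares with these instruments determines $\beta$ up to the $q$-dimensional affine space
\begin{equation}\label{eq:affine}
\{\beta+D^{-1}\Lambda\alpha:\alpha\in\R^q\},\qquad D=\Cov(\epsilon_x).
\end{equation}
Their Theorem 1 states that $\beta$ is identifiable if and only if $\|\beta\|_0<p-q$. It assumes that all $q\times q$ submatrices of $\Cov(X)^{-1}\Lambda$ are invertible (their Condition A1), that $\Lambda$ is identifiable up to rotation (A2), and a plurality rule (A4).

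The argument for necessity concerns the least squares criterion, and so uses only second moments. We ask what the whole distribution of $(X,Y)$ identifies, and obtain three answers.

First, we find the identified set exactly, without A1, A4 or sparsity (Theorem~\ref{thm:set}). It reduces to the true value unless, along some direction, the confounder is conditionally Gaussian \emph{and} $g$ is affine. In the sparsity bound, $q$ can be replaced by the dimension $r$ of the span of these directions. In particular, the bound $p-q$ is not necessary in general. We require a condition on the distribution of $\epsilon_x$, which holds automatically if $X$ is Gaussian.

Second, for diagonal $D$ we show that A2 holds automatically unless some confounder is Gaussian, is independent of the others, and enters $g$ linearly (Theorem~\ref{thm:free}). This allows an unknown number $q\le p-1$ of confounders. The classical sufficient condition for A2 requires $q\le(p-1)/2$.

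Third, we replace $X^\T\beta$ by an arbitrary measurable function $f(X)$. If $X$ contains independent Gaussian noise, then under a mild regularity condition $f$ is identified up to an affine function, whatever the number and form of the additive confounders (Theorem~\ref{thm:f}). Theorem~\ref{thm:set} then determines the remaining slope ambiguity. The nonlinear result of Tang et al.\ (2023, Theorem 4) requires a sparse parametric $f$.

\subsection{Related works}

Wang and Blei (2019) proposed to exploit shared confounding, and D'Amour (2019) showed that it does not suffice in the linear Gaussian model. In that model the confounding bias is bounded (Zheng, D'Amour and Franks, 2021), and Theorem~\ref{thm:set} recovers such a bounded region as a special case. Miao et al.\ (2023) obtain identification when $\|\beta\|_0\le(p-q)/2$, a bound that Tang et al.\ (2023) relax as described above. Kong, Yang and Wang (2022) identify effects on a binary outcome through a non-probit link.

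The use of non-Gaussianity goes back to Geary (1942) and Reiers\o l (1950). Results for linear causal models, such as those of Salehkaleybar et al.\ (2020), take the latent sources to be independent and to act linearly. Tramontano, Drton and Etesami (2024) allow nonlinear confounding, but their graphical criterion identifies no effect when all observed variables are confounded with one another, as they are here. Shuai et al.\ (2023) use an auxiliary covariate. They also observe that jointly Gaussian, linear confounding distorts a dose--response function only by a linear term.

Identification through nonlinearity in a latent variable was suggested for confounded pairs by Janzing et al.\ (2009). Schennach and Hu (2013) established it for errors-in-variables regression with a scalar regressor, a smooth regression function and independent errors. Theorem~\ref{thm:set} is in the spirit of their result. In our problem $X$ has a direct effect on $Y$, the latent variable is a vector, and no smoothness is assumed. We compare error distributions by differentiating log characteristic functions, a classical technique (Kotlarski, 1967; Kagan, Linnik and Rao, 1973).

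\subsection{Outline of this paper}

Section~\ref{sec:frame} sets out the model, and Section~\ref{sec:id} gives the identification results. Section~\ref{sec:est} treats estimation and nonlinear effects. Section~\ref{sec:disc} discusses limitations. The proofs are in the supplementary material, which follows the references.

\section{Framework, notation, and identifiability}\label{sec:frame}

\subsection{The model}

A \emph{structure} for \eqref{eq:X}--\eqref{eq:Y} consists of a vector $\beta$, a $p\times q$ matrix $\Lambda$ of rank $q$, a Borel function $g$, and the laws of $U$, $\epsilon_x$ and $\epsilon_y$. As in Condition B2 of Tang et al.\ (2023), these three variables are mutually independent, $U$ and $\epsilon_x$ are centered, and $\Cov(U)=I_q$. We take $D$ to be positive definite and write $\Sigma=\Cov(X)=\Lambda\Lambda^\T+D$. No moments of $g(U)$ or $\epsilon_y$ are needed for identification. All structures are required to satisfy the following conditions.

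\begin{enumerate}
\item[S1] (Errors) $\epsilon_x=\xi+\eta$, where $\eta\sim N(0,\Omega)$ and $\eta,\xi_1,\dots,\xi_p$ are independent. Each $\xi_j$ has either a nowhere vanishing characteristic function or a moment generating function that is finite near zero. Either summand may be zero.
\item[S2] (One synthetic instrument) There is a vector $b$ with no zero entry such that $\Lambda^\T b=0$.
\end{enumerate}

Condition S1 covers both correlated Gaussian errors and the independent errors of a classical factor model. Condition S2 says that deleting any one row of $\Lambda$ preserves its rank. It holds for almost every $\Lambda$ when $q<p$, and it follows from A1 when $q<p$ and $D$ is diagonal.

\begin{remark}\label{rem:gauss}
If $X$ is Gaussian, then by Cram\'er's decomposition theorem $U$ and $\epsilon_x$ are Gaussian in every structure that generates it. Thus S1 is automatic, and the proof of Theorem~\ref{thm:set} then makes no use of S2. For Gaussian exposures, that theorem therefore needs only the independence above and A2.
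\end{remark}

Fix the true structure. A second structure, whose components we mark by tildes, is \emph{equivalent} to it if it generates the same law of $(X,Y)$. The identified set under A2 is
\[
\mathcal B=\{\wt\beta:\ \wt\beta\text{ belongs to an equivalent structure with }\wt\Lambda\wt\Lambda^\T=\Lambda\Lambda^\T\}.
\]

Let $J$ be the set of $j$ for which the $j$th coordinate of $\epsilon_x$ is not Gaussian. Let $\phi_y$ be the characteristic function of $\epsilon_y$, and let $\sigma_*^2\ge0$ be the variance of the largest Gaussian component of $\epsilon_y$. That is, for real $a$,
\begin{equation}\label{eq:sigma}
\phi_y(u)e^{au^2/2}\text{ is a characteristic function if and only if }a\le\sigma_*^2 .
\end{equation}
Such a number exists because the set of these $a$ contains $0$, is stable under decreasing $a$, is bounded above, and is closed by L\'evy's continuity theorem.

\subsection{Identifiability beyond second moments}

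Consider $q=1$ and Gaussian $X$. Given $X$, the confounder is normal with mean $\mu(X)=\Lambda^\T\Sigma^{-1}X$ and a constant variance $v$. Replacing $\beta$ by $\beta+c\Sigma^{-1}\Lambda$ and $g(U)$ by $g(U)-cU$ leaves $\E(Y\mid X)$ unchanged. This is the ambiguity in \eqref{eq:affine}. If $g$ is linear, $\operatorname{Var}(Y\mid X)$ changes by a constant, which can be attributed to $\epsilon_y$. If instead $g(U)=U^2-1$, the conditional variance becomes
\[
v\{2\mu(X)-c\}^2+\text{constant},
\]
from which $c$ can be read off. The next section describes all cases in which the ambiguity survives.

\section{Identifying causal effects via the joint distribution}\label{sec:id}

\subsection{The identified set}

For a nonzero $\alpha\in\R^q$, write $U=R+S\alpha$, where $S=\alpha^\T U/\|\alpha\|_2^2$ and $R$ is orthogonal to $\alpha$.

\begin{definition}[Linear--Gaussian vectors]\label{def:L}
The set $\mathcal L$ consists of $0$ and all $\alpha\ne0$ for which there are Borel functions $m,g_0,k$ and $\tau>0$, and a constant $\rho(\alpha)$, such that almost surely
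\[
S\mid R\sim N\{m(R),\tau(R)\},\qquad g(U)=g_0(R)+k(R)S,\qquad 2k(R)-\frac1{\tau(R)}=\rho(\alpha).
\]
We put $\rho(0)=0$ and $r=\dim\operatorname{span}\mathcal L\le q$.
\end{definition}

Thus, on almost every line parallel to $\alpha$, the confounder is Gaussian and $g$ is affine, with a slope that is tied to the variance. The set $\mathcal L$ depends only on $g$ and the law of $U$.

\begin{theorem}[Exact identified set]\label{thm:set}
Under \eqref{eq:X}, \eqref{eq:Y}, S1 and S2, we have $\mathcal B=\beta+\mathcal D$, where
\[
\mathcal D=\bigl\{\delta=D^{-1}\Lambda\alpha:\ \alpha\in\mathcal L,\ \ \delta_j=0\text{ for all }j\in J,\ \ \delta^\T D\delta\le\rho(\alpha)+\sigma_*^2\bigr\}.
\]
The same holds if $g(U)$ and $\epsilon_y$ are required to be centered with finite variances in all structures.
\end{theorem}

In particular, $\beta$ is identifiable without any sparsity in each of the following cases:
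\begin{enumerate}
\item[(i)] $g$ is continuous and is affine on no line;
\item[(ii)] the support of $U$ contains no line, as for bounded or nonnegative confounders;
\item[(iii)] the rows of $D^{-1}\Lambda$ indexed by $J$ have rank $q$.
\end{enumerate}
The matrices $\Sigma^{-1}\Lambda$ and $D^{-1}\Lambda$ differ by an invertible right factor. Hence, under A1, case (iii) holds as soon as $q$ of the errors are non-Gaussian. With one confounder and A1, identification can fail only if $X$ is Gaussian and $g$ is affine.

\begin{example}[Gaussian exposures]\label{ex:gauss}
If $X$ is Gaussian, then $1/\tau=\|\alpha\|_2^2$, so $k$ must be constant. Therefore $\mathcal L$ is the subspace of directions along which $g$ has a constant slope. This slope is a linear function $\gamma^\T\alpha$ on $\mathcal L$, and
\[
\mathcal D=\bigl\{D^{-1}\Lambda\alpha:\ \alpha\in\mathcal L,\ \ \alpha^\T(I_q+\Lambda^\T D^{-1}\Lambda)\alpha\le2\gamma^\T\alpha+\sigma_*^2\bigr\}.
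\]
For $g(U)=\sum_l\gamma_lU_l^3$ with all $\gamma_l\ne0$, which is the confounding function in Section 5.2 of Tang et al.\ (2023), we have $r=0$. Every $\beta\in\R^p$ is then identifiable. By Remark~\ref{rem:gauss}, the bound $\|\beta\|_0<p-q$ is therefore not necessary in their model with independent $U,\epsilon_x,\epsilon_y$.
\end{example}

\begin{example}[Exactly two solutions]
Let $U_1=\pm1$ with equal probabilities, $U_2\mid U_1\sim N(0,1+U_1/2)$ and $g(U)=U_2/(2+U_1)$. Only vectors $\alpha=(0,\lambda)^\T$ can belong to $\mathcal L$. For these, $2k-1/\tau=(\lambda-\lambda^2)/(1+U_1/2)$, so $\mathcal L=\{0,(0,1)^\T\}$. With Gaussian errors and large $\sigma_*^2$, the identified set has exactly two points.
\end{example}

\begin{remark}
Condition S1 cannot be omitted. Let $q=1$ and $\epsilon_x=\Lambda\zeta+\nu$, where $U,\zeta,\nu$ are independent, $\zeta$ has the same non-Gaussian law as $U$, and $\Lambda^\T\nu=0$. Then $Y=U+\epsilon_y$ can also be written as $Y=\Lambda^\T X/\|\Lambda\|_2^2-\zeta+\epsilon_y$. Treating $\zeta$ as the confounder gives a second value of $\beta$, although $\mathcal L=\{0\}$.
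\end{remark}

\subsection{How much sparsity is needed}

By Theorem~\ref{thm:set}, a prior constraint identifies $\beta$ exactly when it excludes the other points of $\beta+\mathcal D$. For sparsity constraints this gives the following threshold.

\begin{corollary}\label{cor:sparse}
Let $q<p$, and fix $g$ and the laws of $U,\epsilon_x,\epsilon_y$ satisfying S1.
\begin{enumerate}
\item If $\|\beta\|_0<p-r$, then for Lebesgue-almost every $\Lambda$, the vector $\beta$ is the only element of $\mathcal B$ with fewer than $p-r$ nonzero entries.
\item Suppose that $X$ is Gaussian, $\sigma_*^2>0$ and $r\ge1$. For almost every $\Lambda$ and every sufficiently small $\beta\ne0$, the set $\mathcal B$ contains a vector other than $\beta$ with at most $p-r$ nonzero entries.
\end{enumerate}
\end{corollary}

For Gaussian exposures, the threshold equals $p-q$ only when $g$ is affine.

\subsection{Unknown loadings and an unknown number of confounders}

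We now drop A2, and allow an equivalent structure to have any number of confounders consistent with S2. For diagonal $D$, let $\mathcal B^+\supseteq\mathcal B$ be the set of $\wt\beta$ from all equivalent structures with diagonal $\wt D$. Say that a confounder \emph{splits off} if, for some unit vector $\alpha$, the variable $S$ is standard normal and independent of $R$, and $g(U)=g_0(R)+kS$ almost surely with a constant $k$. This implies $r\ge1$.

\begin{theorem}\label{thm:free}
Assume \eqref{eq:X}, \eqref{eq:Y}, S1 and S2.
\begin{enumerate}
\item Every equivalent structure has $\wt\beta_j=\beta_j$ for all $j\in J$.
\item If $D$ is diagonal and no confounder splits off, then every equivalent structure with diagonal $\wt D$ has $\wt\Lambda\wt\Lambda^\T=\Lambda\Lambda^\T$. Hence $\mathcal B^+=\beta+\mathcal D$.
\item If $D$ is diagonal, $\epsilon_x$ is Gaussian and $\sigma_*^2>0$, then $\mathcal B^+=\{\beta\}$ if and only if $\mathcal D=\{0\}$.
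\end{enumerate}
\end{theorem}

Thus $p$ nonzero effects can be identified in the presence of $p-1$ confounders.

\begin{remark}
The exception in part 2 is needed. Let $X_1=U+\eta_1+\xi_1$, $X_2=U+\eta_2$ and $Y=U+\epsilon_y$, where $\xi_1$ is non-Gaussian and the other sources are standard normal. Then $\mathcal D=\{0\}$. The Gaussian vector $(U+\eta_1,X_2,Y-cX_2)$ has covariances $1$, $1-c$ and $1-2c$. For small $c$ it therefore follows a one-factor model with positive error variances, so $(0,c)^\T\in\mathcal B^+$.
\end{remark}

\section{Estimation and extensions}\label{sec:est}

\subsection{Estimation without sparsity}

In two submodels, $\beta$ is an explicit function of $\Lambda$ and finitely many moments. Let $p$ be fixed, let $g(U)$ and $\epsilon_y$ be centered, and suppose that we have $n$ independent observations. As in Condition B3 of Tang et al.\ (2023), let $\widehat\Lambda$ satisfy $\min_O\|\widehat\Lambda-\Lambda O\|_2=O_p(n^{-1/2})$, where $O$ ranges over orthogonal matrices.

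The first formula uses a product as an instrument, as in the third-moment estimators of Geary (1942) and Lewbel (1997). Let $Z_j$ be the $j$th coordinate of $\{I_p-\Lambda(\Lambda^\T\Lambda)^{-1}\Lambda^\T\}X$, which is a synthetic instrument. The second formula corrects the least squares coefficient $\beta_0=\Sigma^{-1}\Cov(X,Y)$. For $v\in\R^q$ and $l=1,2$, put
\[
M_l(v)=\E\bigl\{(Y-X^\T\beta_0)^l\exp(\theta^\T X-\theta^\T\Sigma\theta/2)\bigr\},\qquad\theta=\Lambda(\Lambda^\T\Lambda)^{-1}v .
\]

\begin{theorem}\label{thm:est}
Assume \eqref{eq:X}, \eqref{eq:Y}, S1 and S2, and that $(X,Y)$ has finite sixth moments.
\begin{enumerate}
\item If $\E(\epsilon_{x,j}^3)\ne0$, then $\beta_j=\E(Z_jX_jY)/\E(Z_jX_j^2)$.
\item Suppose that $X$ is Gaussian, $g$ is a polynomial of degree at most a known $d$, and $r=0$. There are unique polynomials $P_l$ with $\E P_l(v+U)=M_l(v)$, and
\[
\beta=\beta_0-\tfrac12D^{-1}\Lambda\,\Cov\{\nabla P_1(U)\}^{-1}\Cov\{\nabla P_1(U),\,P_2(U)-P_1(U)^2\}.
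\]
\end{enumerate}
Substituting $\widehat\Lambda$ and sample moments in these formulas, with $M_l$ replaced by its Taylor polynomial of order $ld$, gives estimators with error $O_p(n^{-1/2})$.
\end{theorem}

\subsection{Extension to nonlinear settings}

We now replace \eqref{eq:Y} by
\begin{equation}\label{eq:f}
Y=f(X)+g(U)+\epsilon_y,
\end{equation}
where $f$ is any Borel function. Functions that agree almost everywhere are regarded as equal. The first part of the next theorem does not use a factor model.

\begin{theorem}[Arbitrary dose--response functions]\label{thm:f}
\leavevmode
\begin{enumerate}
\item Let $X=V+\eta$ and $Y=f(X)+W$, where $\eta$ is nondegenerate Gaussian and independent of $(V,W)$. Suppose there are arbitrarily large $u$ for which $\E(e^{iuW}\mid V)$ is not almost surely zero. If the same law of $(X,Y)$ arises from $(\wt f,\wt V,\wt W,\wt\eta)$, with $\wt\eta$ nondegenerate Gaussian and independent of $(\wt V,\wt W)$, then $\wt f-f$ is affine.
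\item Consider structures for \eqref{eq:X} and \eqref{eq:f} that satisfy S2, and S1 with $\Omega$ positive definite. Suppose that $\phi_y$ has unbounded support. Then the identified set of $f$ under A2 is
\[
\{x\mapsto f(x)+\delta^\T x+c:\ \delta\in\mathcal D,\ c\in\R\}.
\]
Theorem~\ref{thm:free} also holds, with $\wt\beta-\beta$ read as the slope of $\wt f-f$.
\end{enumerate}
\end{theorem}

The constant $c$ cancels from causal contrasts. The condition on $W$ in part 1 holds, for instance, if $W$ has a moment generating function near zero, since its characteristic function then has isolated zeros. Part 1 allows any dependence between $V$ and $W$. It therefore applies to nonlinear treatment models $X=m(U)+\eta$, which Tang et al.\ (2023) leave open. For Gaussian exposures with $r=0$, part 2 identifies all contrasts of $f$.

\begin{remark}
The Gaussian component cannot be omitted. Let $p\ge2$, $X_j=U+\epsilon_{x,j}$ and $Y=U+\epsilon_y$, where $U$ and the $\epsilon_{x,j}$ are independent and uniform on $[-\sqrt3,\sqrt3]$. Given $X$, the confounder is uniform on an interval with midpoint $\wt f(X)/2$, where
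\[
\wt f(x)=\max(0,x_1,\dots,x_p)+\min(0,x_1,\dots,x_p).
\]
With $\wt U=\wt f(X)-U$, the pair $(X,\wt U)$ has the same law as $(X,U)$, and $Y=\wt f(X)-\wt U+\epsilon_y$. Thus $f=0$ cannot be distinguished from the nonlinear function $\wt f$.
\end{remark}

\section{Discussion}\label{sec:disc}

We have shown that, in the additive factor model, sparsity is needed only to remove confounding that is both linear and Gaussian. The extra information comes from the independence of the errors and the additivity of the outcome model. Methods based on second moments depend less on these assumptions, and remain useful when the assumptions are in doubt or the model is nearly linear and Gaussian.

Two questions are not settled here. Our estimators cover fixed $p$ and the submodels of Theorem~\ref{thm:est}. For unrestricted $g$ or $f$, the proofs use analytic continuation and give no rate of convergence. Also, when A2 is dropped and either $D$ is unrestricted or a confounder splits off, Theorem~\ref{thm:free} does not describe the whole identified set.

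\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
D'Amour, A. (2019). On multi-cause causal inference with unobserved confounding: Counterexamples, impossibility, and alternatives. arXiv:1902.10286.

Geary, R. C. (1942). Inherent relations between random variables. \emph{Proc. Roy. Irish Acad. A} 47, 63--76.

Janzing, D., Peters, J., Mooij, J. and Sch\"olkopf, B. (2009). Identifying confounders using additive noise models. \emph{Proc. UAI}. arXiv:1205.2640.

Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). \emph{Characterization Problems in Mathematical Statistics}. Wiley.

Kong, D., Yang, S. and Wang, L. (2022). Identifiability of causal effects with multiple causes and a binary outcome. \emph{Biometrika} 109, 265--272.

Koosis, P. (1998). \emph{Introduction to $H_p$ Spaces}, 2nd ed. Cambridge University Press.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific J. Math.} 20, 69--76.

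Lewbel, A. (1997). Constructing instruments for regressions with measurement error when no additional data are available, with an application to patents and R\&D. \emph{Econometrica} 65, 1201--1213.

Lukacs, E. (1970). \emph{Characteristic Functions}, 2nd ed. Griffin.

Miao, W., Hu, W., Ogburn, E. L. and Zhou, X.-H. (2023). Identifying effects of multiple treatments in the presence of unmeasured confounding. \emph{J. Amer. Statist. Assoc.} 118, 1953--1967.

Reiers\o l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica} 18, 375--389.

Salehkaleybar, S., Ghassami, A., Kiyavash, N. and Zhang, K. (2020). Learning linear non-Gaussian causal models in the presence of latent variables. \emph{J. Mach. Learn. Res.} 21(39), 1--24.

Schennach, S. M. and Hu, Y. (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. \emph{J. Amer. Statist. Assoc.} 108, 177--186.

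Shuai, K., Luo, S., Zhang, Y., Xie, F. and He, Y. (2023). Identifiability and estimation of causal effects with non-Gaussianity and auxiliary covariates. arXiv:2304.14895.

Tang, D., Kong, D. and Wang, L. (2023). The synthetic instrument: From sparse association to sparse causation. arXiv:2304.01098.

Tramontano, D., Drton, M. and Etesami, J. (2024). Parameter identification in linear non-Gaussian causal models under general confounding. arXiv:2405.20856.

Wang, Y. and Blei, D. M. (2019). The blessings of multiple causes. \emph{J. Amer. Statist. Assoc.} 114, 1574--1596.

Zheng, J., D'Amour, A. and Franks, A. (2021). Copula-based sensitivity analysis for multi-treatment causal inference with unobserved confounding. arXiv:2102.09412.
\par\endgroup

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
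\renewcommand{\thelemma}{S.\arabic{lemma}}

\begin{center}{\Large\bf Supplementary material}\end{center}

Section~\ref{sec:lem} states three lemmas, Section~\ref{sec:lemproof} proves them, and Section~\ref{sec:proof} proves the results of the main text. Constants count as Gaussian variables. We use the following classical facts; see Lukacs (1970, Chapter 7) for F1 and F2, and Koosis (1998) for F3 and F4.
\begin{enumerate}
\item[F1] A characteristic function that agrees near $0$ with a function real-analytic on $\R$ agrees with it on $\R$.
\item[F2] (Marcinkiewicz) If $P$ is a polynomial and $e^P$ is a characteristic function, then $\deg P\le2$.
\item[F3] (F. and M. Riesz; Fatou) A finite complex measure on $\R$ whose Fourier transform vanishes on a half-line is absolutely continuous. Its Poisson integral converges nontangentially to its density almost everywhere.
\item[F4] (Privalov) A function holomorphic in a strip, with nontangential limit zero on a boundary set of positive measure, vanishes identically.
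\end{enumerate}

\section{Lemmas}\label{sec:lem}

For two structures of \eqref{eq:X}--\eqref{eq:Y}, put $\delta=\wt\beta-\beta$, $\Delta=D-\wt D$, $G(v)=\wt g(v)+\delta^\T\wt\Lambda v$, and
\[
\psi(t,u)=\E e^{it^\T\Lambda U+iu\{g(U)+\epsilon_y\}},\qquad
\wt\psi(t,u)=\E e^{it^\T\wt\Lambda\wt U+iu\{G(\wt U)+\wt\epsilon_y\}} .
\]
Let $\phi$ and $\wt\phi$ be the characteristic functions of $\epsilon_x$ and $\wt\epsilon_x$. Computing the characteristic function of $(X,Y-X^\T\beta)$ in each structure shows that they are equivalent if and only if
\begin{equation}\label{eq:equiv}
\psi(t,u)\phi(t)=\wt\psi(t,u)\wt\phi(t+u\delta)\qquad(t\in\R^p,\ u\in\R).
\end{equation}

\begin{lemma}[Removing the errors]\label{lem:err}
If two structures satisfying S1 and S2 are equivalent, then $\delta_j=0$ for $j\in J$, and for all $(t,u)$,
\begin{equation}\label{eq:master}
\psi(t,u)=\wt\psi(t,u)\exp\bigl(t^\T\Delta t/2-u\,t^\T\wt D\delta-u^2\delta^\T\wt D\delta/2\bigr).
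\end{equation}
If both $\epsilon_x$ and $\wt\epsilon_x$ are Gaussian, S2 is not needed.
\end{lemma}

\begin{lemma}[Analytic phases]\label{lem:phase}
Let $h$ be a real measurable function on an open convex set. If, for every sufficiently small $u>0$, the function $e^{iuh}$ agrees almost everywhere with a real-analytic function, then so does $h$.
\end{lemma}

\begin{lemma}[Rigidity on a line]\label{lem:line}
Let $\mu$ be a probability measure on $\R$, and let $g,G$ be real Borel functions. Suppose that for each $u\in(0,u_0)$ there is a complex $c(u)\ne0$ with
\begin{equation}\label{eq:line}
\int e^{i\omega s+iug(s)}\mu(ds)=c(u)e^{-u\omega}\int e^{i\omega s+iuG(s)}\mu(ds)\qquad(\omega\in\R).
\end{equation}
Then $\mu=N(m,\tau)$ with $\tau>0$, and there are real constants $g_0,k,a$ such that almost everywhere
\[
g(s)=g_0+ks,\qquad G(s)=g(s)-(s-m)/\tau+a .
\]
Conversely, such $\mu,g,G$ satisfy \eqref{eq:line} for all real $u$, with $c(u)=\exp\{-iua-(2k-1/\tau)u^2/2\}$.
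\end{lemma}

\section{Proofs of Lemmas}\label{sec:lemproof}

\paragraph{Proof of Lemma~\ref{lem:err}.}
If both errors are Gaussian, \eqref{eq:master} is a rearrangement of \eqref{eq:equiv}. In general, let $\phi_j$ and $\wt\phi_j$ be the characteristic functions of $\xi_j$ and $\wt\xi_j$, with logarithms $\kappa_j$ and $\wt\kappa_j$ near zero. Note that $j\in J$ exactly when $\xi_j$ is not Gaussian. Let $b$ and $\wt b$ be the vectors from S2.

\emph{Step 1: near the origin.} Here all factors in \eqref{eq:equiv} have logarithms that are twice continuously differentiable in $t$. The function $\psi$ is invariant under translating $t$ along $b$, and $\wt\psi$ under translating $t$ along $\wt b$. Differentiating the logarithm of \eqref{eq:equiv} along both vectors shows that
\[
\sum_jb_j\wt b_j\{\kappa_j''(t_j)-\wt\kappa_j''(t_j+u\delta_j)\}
\]
is constant. Since $b_j\wt b_j\ne0$, the difference $\kappa_j''(s)-\wt\kappa_j''(s+u\delta_j)$ does not depend on small $s$. Taking $u=0$ and using that the variables are centered, we obtain real constants $c_j$ with
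\begin{equation}\label{eq:chi}
\wt\phi_j(s)=\chi_j(s):=\phi_j(s)e^{c_js^2/2}
\end{equation}
near zero. If $\delta_j\ne0$, it also follows that $\kappa_j''(s+s')-\kappa_j''(s)=\kappa_j''(s')-\kappa_j''(0)$ for small $s,s'$. The continuous function $\kappa_j''$ is then affine near zero, and $\xi_j$ is Gaussian by F1 and F2. Hence $\delta_j=0$ on $J$.

\emph{Step 2: \eqref{eq:chi} holds on $\R$.} If $\xi_j$ has a moment generating function near zero, this follows from F1, and $\chi_j$ has isolated zeros. Let $J_0$ be the set of the other indices, for which $\chi_j$ has no zeros.

Since $\Delta=\Omega-\wt\Omega+\operatorname{diag}(c_j)$, Step 1 and \eqref{eq:equiv} give
\begin{equation}\label{eq:tube}
\psi(t,0)=\wt\psi(t,0)e^{t^\T\Delta t/2}\ne0
\end{equation}
on an open cube $Q$ about the origin. Taking $t=\lambda\wt b$ and applying F1 shows that $\wt b^\T\Lambda U$ is Gaussian. For fixed $t\in Q$, both sides of \eqref{eq:tube} at $t+\lambda\wt b$ are therefore entire in $\lambda$. So \eqref{eq:tube} holds on $Q+\R\wt b$, where $\wt\psi(\cdot,0)$ is nonzero by invariance.

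By \eqref{eq:equiv}, $\prod_j\wt\phi_j(t_j)=\prod_j\chi_j(t_j)$ on this set. The factors outside $J_0$ cancel by continuity, leaving $\prod_{j\in J_0}(\wt\phi_j/\chi_j)(t_j)=1$ on every cube $Q+\lambda\wt b$. Each ratio is thus constant near $\lambda\wt b_j$ for every $\lambda$. As $\wt b_j\ne0$, each ratio is identically one.

\emph{Step 3.} We now have $\wt\phi(t)e^{t^\T\wt Dt/2}=\phi(t)e^{t^\T Dt/2}$ everywhere. The right side depends only on $(t_j)_{j\in J}$, so it is invariant under translation along $\delta$. Therefore
\begin{equation}\label{eq:shift}
\wt\phi(t+u\delta)=\phi(t)\exp\bigl(t^\T\Delta t/2-u\,t^\T\wt D\delta-u^2\delta^\T\wt D\delta/2\bigr).
\end{equation}
Insert this in \eqref{eq:equiv} and cancel $\phi(t)$, which is nonzero on a dense set. \qed

\paragraph{Proof of Lemma~\ref{lem:phase}.}
Fix a small $u>0$. For each integer $n\ge1$, the analytic version of $e^{iuh/n}$ has modulus one, so it equals $e^{iuh_n/n}$ for a real-valued analytic $h_n$. Then $h-h_n\in(2\pi n/u)\mathbb Z$ almost everywhere. The continuous function $h_n-h_1$ takes values in $(2\pi/u)\mathbb Z$, and hence is constant. Consequently, for almost every pair $(x,x')$, the number $(h-h_1)(x)-(h-h_1)(x')$ lies in $(2\pi n/u)\mathbb Z$ for all $n$. It is therefore zero, and $h-h_1$ is almost everywhere constant. \qed

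\paragraph{Proof of Lemma~\ref{lem:line}.}
For the converse, the two integrals equal
\[
e^{i\omega m+iu(g_0+km)}e^{-\tau(\omega+uk)^2/2}\quad\text{and}\quad e^{i\omega m+iu(g_0+km+a)}e^{-\tau(\omega+uk-u/\tau)^2/2},
\]
and their ratio is as claimed. For the direct statement, call the integrals in \eqref{eq:line} $A_u(\omega)$ and $B_u(\omega)$.

\emph{Step 1: boundary values.} Since $|A_u(\omega)|\le\min\{1,|c(u)|e^{-u\omega}\}$, the function
\[
F_u(z)=\frac1{2\pi}\int e^{-i\omega z}A_u(\omega)\,d\omega
\]
is holomorphic for $0<\im z<u$. Take a smooth $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and split $A_u=\chi A_u+(1-\chi)A_u$.

By \eqref{eq:line}, $\chi A_u$ is a Schwartz function times $B_u$, so it is the Fourier transform of an integrable function. Its contribution to $F_u$ is holomorphic for $\im z<u$ and equals that integrable function on $\R$. The remainder $(1-\chi)A_u$ is then the Fourier transform of a finite measure, and it vanishes on $[0,\infty)$. Its contribution to $F_u$ is the Poisson integral of that measure. By F3, $\mu$ has a density $w$, and $F_u$ has nontangential limit $we^{iug}$ almost everywhere on $\R$.

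The same argument, applied to $B_u$ with the cutoff $\chi(-\omega)$, shows that
\[
F_u^*(z):=\frac{F_u(z+iu)}{c(u)}=\frac1{2\pi}\int e^{-i\omega z}B_u(\omega)\,d\omega,\qquad-u<\im z<0,
\]
has nontangential limit $we^{iuG}$ almost everywhere on $\R$.

\emph{Step 2: analyticity.} Let $3u<u_0$. The function $F_u^*F_{3u}^*-(F_{2u}^*)^2$ has nontangential limit zero almost everywhere on $\R$, so it vanishes by F4. As $F^*_{3u}\not\equiv0$, the quotient $(F_{2u}^*)^2/F_{3u}^*$ continues $F_u^*$ meromorphically to $-2u<\im z<0$. Equivalently, $F_u$ continues meromorphically to $|\im z|<u$.

The continuation equals $we^{iug}$ almost everywhere on $\R$. It has no real pole, because $w$ is integrable. Thus $w$ has a continuous version that is analytic where it is positive. Let $I$ be a component of $\{w>0\}$. By Lemma~\ref{lem:phase}, we may take $g$ to be analytic on $I$. Put $\ell=\log w$ there.

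\emph{Step 3: expansion in $u$.} Fix $s_0\in I$, and extend $\ell$ and $g$ holomorphically to a disc about $s_0$. For small $u$, the identity theorem gives $F_u=e^{\ell+iug}$ on the part of the disc where $|\im z|<u$. Letting $z$ increase vertically to $s+iu$, we obtain for almost every $s$ near $s_0$
\[
e^{H(s,iu)}=c(u)e^{iuG(s)},\qquad H(s,z):=\ell(s+z)-\ell(s)+zg(s+z).
\]
Discard a null set so that this holds for all small rational $u>0$. For two remaining points $s,s'$, the function
\[
z\mapsto H(s,z)-H(s',z)-z\{G(s)-G(s')\}
\]
is holomorphic near $0$, vanishes at $0$, and has exponential $1$ along a sequence tending to $0$. It is therefore identically zero. Its coefficients of $z$, $z^2$ and $z^3$ show that
\[
\ell'+g-G,\qquad \ell''/2+g',\qquad \ell'''/6+g''/2
\]
are almost everywhere constant near $s_0$, and hence on $I$.

The second expression gives $g''=-\ell'''/2$. The third then shows that $\ell'''$ is constant, so $\ell$ is a polynomial of degree at most three on $I$. At a finite endpoint of $I$ we would have $\ell\to-\infty$, so $I=\R$. Integrability of $e^\ell$ forces $\mu=N(m,\tau)$. The second expression now shows that $g$ is affine, and the first gives $G=g-(s-m)/\tau+a$. \qed

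\section{Proofs of Theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:set}}

\paragraph{The inclusion $\mathcal B\subseteq\beta+\mathcal D$.}
Take an equivalent structure with $\wt\Lambda\wt\Lambda^\T=\Lambda\Lambda^\T$. Then $\wt D=D$, and after rotating $\wt U$ we may assume $\wt\Lambda=\Lambda$. By Lemma~\ref{lem:err}, $\delta$ vanishes on $J$ and \eqref{eq:master} holds with $\Delta=0$. Setting $u=0$ shows that $\wt U$ has the law of $U$.

Fix a small $u\ne0$. On the subspace $\Lambda^\T t=0$, both $\psi$ and $\wt\psi$ are nonzero and constant in $t$, so \eqref{eq:master} forces $t^\T D\delta=0$ there. Hence $D\delta=\Lambda\alpha$ for some $\alpha$. As $0\in\mathcal D$, we may assume $\alpha\ne0$. With $v=\Lambda^\T t$, equation \eqref{eq:master} becomes
\begin{equation}\label{eq:U}
\phi_y(u)\,\E e^{iv^\T U+iug(U)}=\wt\phi_y(u)e^{-u^2\delta^\T D\delta/2}\,e^{-uv^\T\alpha}\,\E e^{iv^\T U+iuG(U)}\qquad(v\in\R^q,\ u\in\R).
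\end{equation}
Write $v=v_0+\omega\alpha/\|\alpha\|_2^2$ with $v_0^\T\alpha=0$, so that $v^\T U=v_0^\T R+\omega S$ and $v^\T\alpha=\omega$. Uniqueness of the Fourier transform in $v_0$ gives, almost surely,
\begin{equation}\label{eq:cond}
\phi_y(u)\,\E\{e^{i\omega S+iug(U)}\mid R\}=\wt\phi_y(u)e^{-u^2\delta^\T D\delta/2}\,e^{-u\omega}\,\E\{e^{i\omega S+iuG(U)}\mid R\}.
\end{equation}
Using a regular conditional distribution and continuity in $(\omega,u)$, we may choose one null set for all $(\omega,u)$.

Neither $\phi_y$ nor $\wt\phi_y$ vanishes near zero, so Lemma~\ref{lem:line} applies for almost every value of $R$. It gives the first two requirements of Definition~\ref{def:L}. The coefficients are measurable because they are determined by conditional moments. Substituting the converse part of the lemma into \eqref{eq:cond} gives, for all real $u$,
\[
\wt\phi_y(u)e^{iua(R)}=\phi_y(u)\exp\bigl[\{\delta^\T D\delta-2k(R)+1/\tau(R)\}u^2/2\bigr].
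\]
Taking moduli at a small $u\ne0$ shows that $2k(R)-1/\tau(R)$ is constant, so $\alpha\in\mathcal L$. The left side is a characteristic function, so \eqref{eq:sigma} gives $\delta^\T D\delta-\rho(\alpha)\le\sigma_*^2$.

\paragraph{The inclusion $\beta+\mathcal D\subseteq\mathcal B$.}
Let $\delta=D^{-1}\Lambda\alpha\in\mathcal D$ be nonzero. Keep $\Lambda$ and the laws of $U$ and $\epsilon_x$, and set
\[
\wt\beta=\beta+\delta,\qquad
\wt g(U)=g(U)-\frac{S-m(R)}{\tau(R)}-\delta^\T\Lambda U,\qquad
\wt\phi_y(u)=\phi_y(u)e^{\{\delta^\T D\delta-\rho(\alpha)\}u^2/2}.
\]
By \eqref{eq:sigma}, $\wt\phi_y$ is a characteristic function. The converse part of Lemma~\ref{lem:line} gives \eqref{eq:cond}, hence \eqref{eq:U}, hence \eqref{eq:master}. Since $\delta$ vanishes on $J$, equation \eqref{eq:shift} holds with $\wt\phi=\phi$. Together these give \eqref{eq:equiv}.

Finally, suppose that $g(U)$ and $\epsilon_y$ are centered with finite variances. Then the same holds for $\wt\epsilon_y$, by the formula for $\wt\phi_y$. Moreover $\E(k^2\tau)\le\operatorname{Var}g(U)$ and $1/\tau=\tau(2k-\rho)^2\le8k^2\tau+2\rho^2\tau$. Thus $(S-m)/\tau$ is square integrable and centered, and so is $\wt g(U)$. \qed

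\subsection{Proof of Corollary~\ref{cor:sparse}}

If $r=0$, then $\mathcal B=\{\beta\}$, so assume $r\ge1$. Let the columns of $L\in\R^{q\times r}$ be a basis of $\operatorname{span}\mathcal L$, and put $M=D^{-1}\Lambda L$. The linear map $\Lambda\mapsto M$ is onto $\R^{p\times r}$, so preimages of null sets are null.

A second element of $\mathcal B$ with fewer than $p-r$ nonzero entries gives $x\ne0$ and a set $C$ of $r+1$ rows with $\beta_C+M_Cx=0$. If $\beta_C=0$, then $\operatorname{rank}M_C<r$. If $\beta_C\ne0$, then $\det(\beta_C,M_C)=0$. Each condition confines $M$ to a null set, which proves part 1.

For part 2, Example~\ref{ex:gauss} shows that $Mx\in\mathcal D$ for all small $x$. For almost every $\Lambda$, all $r\times r$ submatrices of $M$ are invertible. Choose $C$ with $|C|=r$ and $\beta_C\ne0$, and take $x=-M_C^{-1}\beta_C$. For small $\beta$, the vector $\beta+Mx$ belongs to $\mathcal B$, vanishes on $C$, and differs from $\beta$. \qed

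\subsection{Proof of Theorem~\ref{thm:free}}

Part 1 is contained in Lemma~\ref{lem:err}.

For part 2, suppose that the diagonal matrix $\Delta=\wt\Lambda\wt\Lambda^\T-\Lambda\Lambda^\T$ is nonzero. Since $\wt b$ has no zero entry, $\Delta\wt b=-\Lambda\Lambda^\T\wt b\ne0$. Rescale $\wt b$ so that $\alpha=\Lambda^\T\wt b$ is a unit vector, and put $k=\wt b^\T\wt D\delta$. Compare \eqref{eq:master} at $t+\lambda\wt b$ and at $t$. For small $u$ we may cancel $\phi_y(u)$, and obtain
\[
\E e^{i(v+\lambda\alpha)^\T U+iug(U)}=e^{-\lambda(v^\T\alpha+uk)-\lambda^2/2}\,\E e^{iv^\T U+iug(U)}\qquad(v\in\R^q,\ \lambda\in\R).
\]
Take $v=v_0-uk\alpha$ with $v_0^\T\alpha=0$, and let $T=g(U)-kS$. Then
\[
\E e^{iv_0^\T R+i\lambda S+iuT}=e^{-\lambda^2/2}\,\E e^{iv_0^\T R+iuT}.
\]
At $u=0$, this says that $S$ is standard normal and independent of $R$. The right side therefore equals $\E\{e^{iv_0^\T R+i\lambda S}\,\E(e^{iuT}\mid R)\}$. As $T$ is a function of $(R,S)$, Fourier uniqueness gives $e^{iuT}=\E(e^{iuT}\mid R)$ almost surely for each small $u$. Taking the limit of $(e^{iuT}-1)/(iu)$ along a sequence $u\to0$ shows that $T$ is almost surely a function of $R$. Thus a confounder splits off, which proves part 2.

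For part 3, it remains to consider the case in which a confounder splits off. Then $\lambda\alpha\in\mathcal L$ with $\rho(\lambda\alpha)=2k\lambda-\lambda^2$. Since $J$ is empty and $\sigma_*^2>0$, we have $\lambda D^{-1}\Lambda\alpha\in\mathcal D$ for all small $\lambda$. Hence neither $\mathcal D$ nor $\mathcal B^+\supseteq\beta+\mathcal D$ is a singleton. \qed

\subsection{Proof of Theorem~\ref{thm:est}}

For part 1, write $Z_j=a^\T X=a^\T\epsilon_x$, where $a$ is the projection of the $j$th coordinate vector on the null space of $\Lambda^\T$. By S2, $a_j=\|a\|_2^2>0$. Third moments of centered variables are cumulants. They add over independent sources and receive no contribution from $\eta$. Hence $\E(Z_jX_jY)=a_j\beta_j\E\xi_j^3$ and $\E(Z_jX_j^2)=a_j\E\xi_j^3\ne0$.

For part 2, we have $\beta_0-\beta=\Sigma^{-1}\Lambda\,\E\{Ug(U)\}$, which can be written as $\delta=D^{-1}\Lambda\alpha$ for some $\alpha$. The exponential weight in $M_l$ shifts $U$ by $\Lambda^\T\theta=v$ and $\epsilon_x$ by $D\theta$. Since $\delta^\T D\theta=\alpha^\T v$,
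\[
M_l(v)=\E\{P(v+U)+\alpha^\T U+\epsilon_y-\delta^\T\epsilon_x\}^l,\qquad P(x)=g(x)-(\Lambda^\T\delta+\alpha)^\T x .
\]
Gaussian convolution is a linear bijection on polynomials of bounded degree. Hence $P_1=P$, and Gaussian integration by parts gives
\[
P_2=P^2+2\alpha^\T\nabla P+\text{constant}.
\]
The matrix $\Cov\{\nabla P(U)\}=\Cov\{\nabla g(U)\}$ is nonsingular, since $r=0$ means that no directional derivative of $g$ is constant. Taking covariances with $\nabla P(U)$ and solving for $\alpha$ proves the formula. We also see that $M_l$ is a polynomial of degree at most $ld$.

Each estimator is thus a function of $\widehat\Lambda$ and finitely many sample moments. These involve $Y$ to a power of at most two, and have finite variances. The function is smooth near the compact set of points $(\Lambda O,\text{population moments})$. It equals the target at every such point, because $(\Lambda O,O^\T U)$ gives a structure satisfying the same assumptions. It is Lipschitz on a neighborhood of that set, which gives the rate. \qed

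\subsection{Proof of Theorem~\ref{thm:f}}

\paragraph{Proof of the first part.}
We may take $\eta$ and $\wt\eta$ to be centered. Let $\varphi$ be the density of $\eta$, let $\Omega=\Cov(\eta)$, and define $H_u(x)=\E\{e^{iuW}\varphi(x-V)\}$. Define $\wt H_u$ in the same way. Since $|\varphi(x+iy)|=\varphi(x)e^{y^\T\Omega^{-1}y/2}$, both functions are entire, and there is a constant $K>0$, \emph{not depending on $u$}, such that
\begin{equation}\label{eq:growth}
\log|H_u(x+iy)|\le K(1+\|y\|_2^2),\qquad\log|\wt H_u(x+iy)|\le K(1+\|y\|_2^2).
\end{equation}
The measure $B\mapsto\E\{e^{iuY}1(X\in B)\}$ has density $e^{iuf}H_u$. So, with $h=\wt f-f$, for each $u$ we have
\begin{equation}\label{eq:H}
H_u=e^{iuh}\wt H_u
\end{equation}
almost everywhere on $\R^p$. As $u\to0$, both $H_u$ and $\wt H_u$ converge uniformly on $\R^p$ to the density of $X$, which is positive and continuous. Lemma~\ref{lem:phase} therefore applies on every ball. We may thus take $h$ to be real-analytic, and \eqref{eq:H} then holds everywhere.

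The Fourier transform of $H_u$ is $e^{-t^\T\Omega t/2}\,\E e^{it^\T V+iuW}$. By assumption, there are $u_n\to\infty$ with $H_{u_n}\not\equiv0$. By analyticity, almost every $x_0\in\R^p$ satisfies $H_{u_n}(x_0)\ne0$ for all $n$. Fix such an $x_0$ and a unit vector $e\in\R^p$, and consider
\[
Q_u(z)=H_u(x_0+ze)/\wt H_u(x_0+ze),\qquad z\in\mathbb C .
\]
This is a nonzero meromorphic function for $u=u_n$ and for all small $u$.

Fix $u=u_n$. For every large integer $l$, equation \eqref{eq:H} gives $Q_u=(Q_{u/l})^l$, first for small real $z$ and then on $\mathbb C$. The order of any zero or pole of $Q_u$ is therefore divisible by every large integer, so there are none. Hence $Q_u=e^{iuh_*}$ for an entire function $h_*$ with $h_*(z)=h(x_0+ze)$ for small real $z$.

Let $\langle\cdot\rangle$ denote the mean over the circle $|z|=\varrho$. By \eqref{eq:growth}, the functions
\[
A(z)=K(1+\varrho^2)-\log|H_u(x_0+ze)|,\qquad \wt A(z)=K(1+\varrho^2)-\log|\wt H_u(x_0+ze)|
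\]
are nonnegative on this circle. By Jensen's formula, each has mean at most $K(1+\varrho^2)-\log|H_u(x_0)|$. Since $u\im h_*=A-\wt A$, it follows that
\[
u\langle|\im h_*|\rangle\le2K(1+\varrho^2)-2\log|H_u(x_0)| .
\]
The coefficient of $z^2$ in $h_*$ is $h_2=e^\T\nabla^2h(x_0)e/2$, which does not depend on $u$. The second Fourier coefficient of $\im h_*$ on the circle is $h_2\varrho^2/(2i)$, so $|h_2|\varrho^2\le2\langle|\im h_*|\rangle$. Letting $\varrho\to\infty$ gives $|h_2|\le4K/u_n$. Letting $n\to\infty$ gives $h_2=0$. Thus $\nabla^2h$ vanishes almost everywhere, and $h$ is affine.

\paragraph{Proof of the second part.}
Put $V=\Lambda U+\xi$ and $W=g(U)+\epsilon_y$. Then
\[
\E e^{it^\T V+iuW}=\phi_y(u)\,\E e^{it^\T\Lambda U+iug(U)}\prod_j\phi_j(t_j).
\]
The middle factor is not identically zero in $t$, because $\Lambda$ has rank $q$ and $|e^{iug}|=1$. The last factor is nonzero on a dense set. So the first part applies along any sequence $u_n\to\infty$ with $\phi_y(u_n)\ne0$.

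Every equivalent structure therefore has $\wt f(x)=f(x)+\delta^\T x+c$ almost everywhere, and $X$ has a density. Replace $Y$ by $Y-f(X)$ and absorb $c$ into $\wt g$. The two structures become structures for \eqref{eq:Y} with $\beta=0$ and $\wt\beta=\delta$, to which Theorems~\ref{thm:set} and~\ref{thm:free} apply. Conversely, the structures constructed in the proof of Theorem~\ref{thm:set} leave the law of $\epsilon_x$ unchanged, so they belong to the present class. Any constant can be moved between $f$ and $g$. \qed

\end{document}
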